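\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}

\newcommand{\dbar}{\bar\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Universal Formula for \\
  Deformation Quantization on K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short and self-contained proof of Gammelgaard's formula,
  which expresses every star product with separation of variables on a
  K\"ahler manifold as a sum over acyclic graphs. One cancellation,
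  taking place separately at each vertex, factors the sum through the
  Wick product of flat space. Associativity and the Karabegov form are
  read off from this factorization.
\end{abstract}

\section{Introduction}

Deformation quantization, in the sense of Bayen, Flato, Fronsdal,
Lichnerowicz and Sternheimer \cite{BFFLS}, replaces the pointwise
product of functions by an associative product depending on a formal
parameter $h$. On a K\"ahler manifold, the products adapted to the
complex structure are those with separation of variables. They
originate in the symbol calculus of Berezin \cite{Ber}, and Karabegov
\cite{Kar96} showed that they correspond bijectively to formal
deformations $\omega$ of the K\"ahler form.

Reshetikhin and Takhtajan \cite{RT} expanded Berezin's integrals in
Feynman graphs and obtained a formula for a non-normalized star
product. Gammelgaard \cite{Gam} then discovered that every star
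product with separation of variables is a sum over graphs without
cycles.

We know of two proofs of the general formula. The original one
\cite{Gam} substitutes one graph sum into another. To control the
derivatives and the symmetry factors, it equips graphs with labellings
and circuit structures and analyzes their fusions, and a second
operation, budding, is used to find the Karabegov form. The proof of
Karabegov \cite{Kar13} starts from the existence of the star product
and from the fact that its $k$-th term has order at most $k$ in each
argument. It shows that the formula is equivalent to the inversion of
an operator on a formal Fock space, and derives the inversion from a
composition formula for operators attached to graphs. For the
Berezin-Toeplitz product there is a third proof, due to Xu
\cite{Xu13}, who inverts his graph expansion \cite{Xu12} of the
Berezin transform.

Our proof rests on a single identity. Write a local potential of
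$\omega$ as $\abs{z}^2/h+\varphi$, let $D^t$ be the graph sum for the
potential $\abs{z}^2/h+t\varphi$, and let $\circ$ be the Wick product
of flat space. Then
\begin{align*}
  e^{t\varphi}\,D^t(f_1,f_2)
  =(e^{t\varphi}f_1)\circ S\circ(e^{t\varphi}f_2),
\end{align*}
where $S$ does not depend on $f_1$ and $f_2$. A product of this shape
is associative whatever $S$ may be, and its Karabegov form takes two
lines to compute. Thus we never expand a derivative of a graph sum or
a composition of two of them, and we have no inversion formula to
establish. Nor do we assume that the star product exists. We obtain
Gammelgaard's theorem in the following form, which includes
Karabegov's existence and uniqueness statement.

\begin{theorem}
  \label{thm:main}
  Let $\omega$ be a formal deformation of the K\"ahler form of a
  K\"ahler manifold $M$. There is exactly one star product with
  separation of variables on $M$ whose Karabegov form is $\omega$, and
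  in any local holomorphic coordinates it equals
  \begin{align*}
    f_1\star f_2=\sum_{G\in\A_2}\frac{1}{\abs{\Aut(G)}}\,
    \Gamma_G(f_1,f_2)\,h^{W(G)}.
  \end{align*}
\end{theorem}

Several ingredients come from earlier work. Multiplying a symbol by
the exponential of a potential, to get the kernel of an operator, goes
back to Berezin \cite{Ber}. Chan, Leung and Li \cite{CLL} describe
formal Toeplitz operators by means of such an exponential and its
inverse in the Wick algebra. That the acyclic graphs arise from
inverting an exponential is the insight of \cite{Kar13}, the work
closest to ours. The cancellation we use is the inclusion-exclusion
over sources and sinks with which Robinson \cite{Rob} and Gessel
\cite{Ges} count acyclic graphs, the Wick product playing the part of
the arrow product of de Panafieu and Dovgal \cite{PD}. Vertices of
degree two are used in \cite[Section 3]{Xu13} to keep derivatives away
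from the edges. What we add is the factorization above and the
deduction of the theorem from it.

Sections \ref{sec:star} and \ref{sec:graphs} recall the definitions
needed to read Theorem \ref{thm:main}. The factorization is proved in
section \ref{sec:factor} and applied in section \ref{sec:assoc}. In
section \ref{sec:global} we pass from a chart to the manifold. Both
\cite{Gam} and \cite{Kar13} rely on \cite{Kar96} for this step, but
Karabegov's argument is brief, and we include it.

\section{Star Products with Separation of Variables}
\label{sec:star}

Let $M$ be a K\"ahler manifold of complex dimension $m$ with K\"ahler
form $\omega_{-1}$. We fix a \emph{formal deformation} of
$\omega_{-1}$, that is, a series $\omega=\sum_{w\geq-1}\omega_wh^w$ of
closed $(1,1)$-forms.

By a \emph{chart} we mean an open set $U$ with holomorphic coordinates
$z^1,\ldots,z^m$ and a formal potential
$\Phi=\sum_{w\geq-1}\Phi_wh^w$, so that
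$\omega\vert_U=i\partial\dbar\Phi$. Potentials exist on every
coordinate ball. We write $\partial_p=\partial/\partial z^p$ and
$\dbar_q=\partial/\partial\bar z^q$. The metric is the matrix $g$ with
entries $g_{p\bar q}=\partial_p\dbar_q\Phi_{-1}$, its inverse has
entries $g^{\bar qp}$, and the Poisson bracket is
\begin{align*}
  \{f_1,f_2\}=i\sum_{p,q}g^{\bar qp}
  \bigl(\dbar_qf_1\,\partial_pf_2-\partial_pf_1\,\dbar_qf_2\bigr).
\end{align*}

\begin{definition}
  A star product, or formal deformation quantization, is an
  associative $\mathbb{C}[[h]]$-bilinear product
  $f_1*f_2=\sum_{k\geq0}C_k(f_1,f_2)h^k$ on $C^\infty(M)[[h]]$, where
  the $C_k$ are bidifferential operators with
  \begin{align*}
    C_0(f_1,f_2)=f_1f_2\qquad\text{and}\qquad
    C_1(f_1,f_2)-C_1(f_2,f_1)=-i\{f_1,f_2\}.
  \end{align*}
  It has separation of variables if, on every open set,
  $f_1*f_2=f_1f_2$ as soon as $\dbar f_1=0$ or $\partial f_2=0$.
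\end{definition}

Such a product has unit $1$ and extends to Laurent series in $h$. It
has \emph{Karabegov form} $\omega$ if there are, locally, formal
functions $\Psi^p$ with $\Psi^p*z^q-z^q*\Psi^p=\delta^{pq}$ and
$\omega=-i\dbar(\sum_p\Psi^pdz^p)$. The second condition says that
$\Psi^p-\partial_p\Phi$ is holomorphic. As holomorphic functions
commute under $*$, the Karabegov form is $\omega$ precisely when,
locally,
\begin{align}
  \label{eq:form}
  \partial_p\Phi*z^q-z^q*\partial_p\Phi=\delta^{pq}.
\end{align}
Until section \ref{sec:global}, we work in a fixed chart $U$.

\section{Graphs and Their Partition Functions}
\label{sec:graphs}

All graphs are finite, directed and \emph{acyclic}. Parallel edges are
allowed, but directed cycles, including loops, are not. A
\emph{source} is a vertex with no incoming edges and a \emph{sink} is
a vertex with no outgoing edges, so an isolated vertex is both.

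Consider graphs $G$ with two \emph{external} vertices, of which the
first is a source and the second is a sink. Each remaining vertex $v$
is called \emph{internal}. It must be neither a source nor a sink, and
it carries an integer weight $w(v)\geq-1$. Isomorphisms act on both
vertices and edges, and they preserve the weights and each external
vertex. Let $\B_2$ be the set of isomorphism classes. An internal
vertex of weight $-1$ and degree two is called \emph{unstable}, and
$\A_2\subset\B_2$ consists of the graphs without unstable vertices.
The \emph{total weight} of a graph $G$ with edge set $E_G$ is
\begin{align}
  \label{eq:weight}
  W(G)=\abs{E_G}+\sum_{v\in\Int(G)}w(v)
  =\sum_{v\in\Ext(G)}\frac{\deg v}{2}
  +\sum_{v\in\Int(G)}\Bigl(\frac{\deg v}{2}+w(v)\Bigr).
\end{align}

To form the \emph{partition function} $\Gamma_G(f_1,f_2)$, place $f_1$
and $f_2$ at the external vertices and $-\Phi_{w(v)}$ at each internal
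vertex $v$. For each edge choose indices $p$ and $q$, apply $\dbar_q$
to the function at its tail and $\partial_p$ to the function at its
head, and place $g^{\bar qp}$ on the edge. Then multiply all the
functions and sum over all choices of indices. The result does not
depend on the choice of potential. We put
\begin{align*}
  D(f_1,f_2)=\sum_{G\in\A_2}\frac{1}{\abs{\Aut(G)}}\,
  \Gamma_G(f_1,f_2)\,h^{W(G)}.
\end{align*}
For $G\in\A_2$, every term of the last sum in \eqref{eq:weight} is at
least $\frac12$. Hence $W(G)$ bounds the number of vertices, their
degrees and their weights, and $D$ is a power series in $h$ of
bidifferential operators. The local form of the main theorem is as
follows.

\begin{theorem}
  \label{thm:local}
  The operator $D$ is a star product with separation of variables on
  $U$, and $D(\partial_p\Phi,f)=(\partial_p\Phi)f+\partial_pf$ for
  every function $f$.
\end{theorem}

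As in \cite{Gam}, part of this is immediate. By acyclicity, every edge
lies on a path from the first external vertex to the second. So the
graph without edges contributes $f_1f_2$, and every other graph
applies some $\dbar_q$ to $f_1$ and some $\partial_p$ to $f_2$. This
gives separation of variables, and in particular
\begin{align}
  \label{eq:unit}
  D(1,f)=f=D(f,1).
\end{align}
Together with \eqref{eq:weight}, it also shows that the only graph in
$\A_2$ of total weight one is a single edge. This graph contributes
$h\sum g^{\bar qp}\dbar_qf_1\partial_pf_2$, as required. It remains to
prove associativity and the formula for $D(\partial_p\Phi,f)$.

\section{Factorization of the Operator $D$}
\label{sec:factor}

We join $\Phi$ to the flat potential by a straight line. With
$\mathbf{1}$ the identity matrix, put
\begin{align*}
  \varphi=\Phi-\frac{\abs{z}^2}{h}=\sum_{w\geq-1}\varphi_wh^w,\qquad
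  \Phi^t=\frac{\abs{z}^2}{h}+t\varphi,\qquad
  g_t=\mathbf{1}+t(g-\mathbf{1}).
\end{align*}
We treat $t$ as a formal variable and work in the ring
$\F=C^\infty(U)((h))[[t]]$, in which the coefficient of each power of
$t$ has finitely many negative powers of $h$. This ring contains
$u=e^{t\varphi}$ and $e^{-t\varphi}$, as well as the entries of
\begin{align}
  \label{eq:geom}
  g_t^{-1}=\sum_{k\geq0}(\mathbf{1}-g_t)^k.
\end{align}
Let $D^t$ be the product on $\F$ defined like $D$, with $\Phi^t$ and
$g_t$ in place of $\Phi$ and $g$. It satisfies \eqref{eq:unit} for the
same reason as $D$.

To describe the Wick product, consider functions of several points
$x_i\in U$. Let $\mu$ denote restriction to the diagonal, where all
the $x_i$ coincide, and introduce the commuting operators
\begin{align*}
  P_{ij}=h\sum_p\dbar_p^{(i)}\partial_p^{(j)},
\end{align*}
where the superscript indicates the point on which a derivative acts.
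The Wick product on $\F$ (anti-Wick, in the terminology of
\cite{Kar13}) is
\begin{align*}
  a\circ b=\mu\bigl(e^{P_{12}}\,a(x_1)\,b(x_2)\bigr).
\end{align*}
Suppose that $F_1$, $F_2$ and $F_3$ depend on points indexed by
disjoint sets $I_1$, $I_2$ and $I_3$. The chain rule gives
$\partial_p\,\mu=\mu\sum_i\partial_p^{(i)}$, and likewise for
$\dbar_p$. Therefore, with either bracketing,
\begin{align}
  \label{eq:wick}
  \mu(F_1)\circ\mu(F_2)\circ\mu(F_3)
  =\mu\Bigl(\,\prod_{r<s}\ \prod_{i\in I_r,\,j\in I_s}e^{P_{ij}}\,
  (F_1F_2F_3)\Bigr).
\end{align}
In particular, $\circ$ is associative.

We record a graph on a given set of vertices by the matrix $N$ whose
entry $N_{ij}$ counts the edges from $i$ to $j$, and we write
$P^N=\prod P_{ij}^{N_{ij}}$ and $N!=\prod N_{ij}!$. Let
$\mathcal{N}_n$ be the set of such acyclic graphs on
$\{0,1,\ldots,n,\infty\}$ in which $0$ is a source and $\infty$ is a
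sink. For $N\in\mathcal{N}_n$, put
\begin{align*}
  \Lambda_N(f_1,f_2)=\mu\Bigl(\frac{P^N}{N!}\,
  f_1(x_0)\,\varphi(x_1)\cdots\varphi(x_n)\,f_2(x_\infty)\Bigr).
\end{align*}
We call $N$ \emph{admissible} if none of the vertices $1,\ldots,n$ is
a source or a sink. In the sums below, each copy of $\varphi$ comes
with a factor $t$ and each edge with a factor $h$. So only finitely
many terms contribute to a given monomial $t^nh^k$, and the sums may
be rearranged freely.

We first rewrite $D^t$ with the flat metric on the edges.

\begin{proposition}
  \label{prop:flat}
  For all $f_1,f_2\in\F$, we have
  \begin{align*}
    D^t(f_1,f_2)=\sum_{n\geq0}\frac{(-t)^n}{n!}
    \sum_{\substack{N\in\mathcal{N}_n\\ \mathrm{admissible}}}
    \Lambda_N(f_1,f_2).
  \end{align*}
\end{proposition}

\begin{proof}
  For $H\in\B_2$, let $\Gamma'_H$ be the partition function formed
  with $-t\varphi_w$ at the internal vertices and the matrix
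  $\mathbf{1}$ on the edges. We show that both sides are equal to
  \begin{align}
    \label{eq:middle}
    \sum_{H\in\B_2}\frac{1}{\abs{\Aut(H)}}\,
    \Gamma'_H(f_1,f_2)\,h^{W(H)}.
  \end{align}

  On the left, we may replace $-\Phi^t_w$ by $-t\varphi_w$ at the
  vertices of each $G\in\A_2$, since the third derivatives of
  $\abs{z}^2$ vanish. Now substitute \eqref{eq:geom} on every edge.
  The matrix $\mathbf{1}-g_t$ has entries
  $-t\partial_p\dbar_q\varphi_{-1}$, so choosing the term of index
  $k_e$ on the edge $e$ amounts to inserting $k_e$ unstable vertices
  in $e$. This does not change the total weight. Each $H\in\B_2$
  arises in this way from a unique $G$ and a unique $\Aut(G)$-orbit of
  families $(k_e)$, whose stabilizer is $\Aut(H)$. Thus $H$ occurs
  $\abs{\Aut(G)}/\abs{\Aut(H)}$ times, and we get \eqref{eq:middle}.

  On the right, expanding each $\varphi$ in powers of $h$ assigns
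  weights $w$ to the vertices $1,\ldots,n$, and the pair $(N,w)$
  defines a graph $H\in\B_2$. Exactly $N!$ automorphisms of $H$ fix
  all vertices, so $\Aut(H)$ induces $\abs{\Aut(H)}/N!$ permutations
  of the internal vertices. Thus $H$ arises from
  $n!\,N!/\abs{\Aut(H)}$ pairs, each with the coefficient
  $1/(n!\,N!)$, and again we get \eqref{eq:middle}.
\end{proof}

Now let $S\in\F$ be the corresponding sum with no external vertices
and no condition on sources and sinks,
\begin{align*}
  S=1+\sum_{n\geq1}\frac{(-t)^n}{n!}\sum_N
  \mu\Bigl(\frac{P^N}{N!}\,\varphi(x_1)\cdots\varphi(x_n)\Bigr),
\end{align*}
where $N$ runs through all acyclic graphs on $\{1,\ldots,n\}$. The
next proposition is the heart of the proof.

\begin{proposition}
  \label{prop:factor}
  For all $f_1,f_2\in\F$, we have
  \begin{align*}
    u\,D^t(f_1,f_2)=(uf_1)\circ S\circ(uf_2).
  \end{align*}
\end{proposition}

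\begin{proof}
  Expand the three exponentials and the series $S$ in
  \begin{align}
    \label{eq:four}
    e^{-t\varphi}\cdot
    \bigl((e^{t\varphi}f_1)\circ S\circ(e^{t\varphi}f_2)\bigr).
  \end{align}
  A term which takes $n_0$, $n_1$, $n_2$ and $n_3$ copies of $\varphi$
  from the four factors, read from left to right, has the coefficient
  $(-1)^{n_0+n_2}t^n/(n_0!\,n_1!\,n_2!\,n_3!)$, where $n=\sum n_r$.
  Equivalently, we sum over all decompositions
  \begin{align*}
    \{1,\ldots,n\}=J_0\sqcup J_1\sqcup J_2\sqcup J_3
  \end{align*}
  with the coefficient $(-1)^{\abs{J_0}+\abs{J_2}}\,t^n/n!$, using
  $J_r$ to index the copies of $\varphi$ in the corresponding factor.

  The factor $S$ supplies an arbitrary acyclic graph on $J_2$. Apply
  \eqref{eq:wick} with $I_1=J_1\cup\{0\}$, $I_2=J_2$ and
  $I_3=J_3\cup\{\infty\}$. Expanding the operators $e^{P_{ij}}$ adds
  arbitrary edges from $I_r$ to $I_s$ for $r<s$, and these create no
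  cycles. We therefore obtain $\Lambda_N(f_1,f_2)$ exactly once for
  each $N\in\mathcal{N}_n$ in which the vertices of $J_0$ are
  isolated, those of $J_1$ are sources and those of $J_3$ are sinks.

  Now fix $N\in\mathcal{N}_n$ and sum over the decompositions. Let
  $\sigma_i$ be $1$ if $i$ is a source and $0$ otherwise, and define
  $\tau_i$ likewise for sinks. Each vertex chooses its class $J_r$
  independently of the others, so the coefficient of
  $\frac{t^n}{n!}\Lambda_N(f_1,f_2)$ is
  \begin{align*}
    \prod_{i=1}^n(-\sigma_i\tau_i+\sigma_i-1+\tau_i)
    =(-1)^n\prod_{i=1}^n(1-\sigma_i)(1-\tau_i).
  \end{align*}
  This is $(-1)^n$ if $N$ is admissible and zero otherwise. By
  Proposition \ref{prop:flat}, the expression \eqref{eq:four} equals
  $D^t(f_1,f_2)$.
\end{proof}

\section{Associativity and the Karabegov Form}
\label{sec:assoc}

The two remaining claims of Theorem \ref{thm:local} now follow from
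the associativity of the Wick product.

\begin{proof}[Proof of Theorem \ref{thm:local}]
  Let $f,f_1,f_2,f_3\in C^\infty(U)$. By Proposition
  \ref{prop:factor},
  \begin{align}
    \label{eq:assoc}
    \begin{split}
      u\,D^t(D^t(f_1,f_2),f_3)
      &=(uf_1)\circ S\circ(uf_2)\circ S\circ(uf_3)\\
      &=u\,D^t(f_1,D^t(f_2,f_3)).
    \end{split}
  \end{align}

  Next, the identity $D^t(1,f)=f$ reads $u\circ S\circ(uf)=uf$. Since
  $\bar z^p\circ b=\bar z^pb+h\partial_pb$ for all $b\in\F$, we also
  have
  \begin{align*}
    \frac{\bar z^p}{h}\circ(uf)
    =u\,\bigl((\partial_p\Phi^t)f+\partial_pf\bigr),
    \qquad\text{and in particular}\qquad
    \frac{\bar z^p}{h}\circ u=u\,\partial_p\Phi^t.
  \end{align*}
  Hence
  \begin{align}
    \label{eq:left-t}
    u\,D^t(\partial_p\Phi^t,f)
    =\frac{\bar z^p}{h}\circ u\circ S\circ(uf)
    =\frac{\bar z^p}{h}\circ(uf)
    =u\,\bigl((\partial_p\Phi^t)f+\partial_pf\bigr).
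  \end{align}

  It remains to cancel $u$ from the outer members of \eqref{eq:assoc}
  and \eqref{eq:left-t} and to set $t=1$. To justify the latter, let
  $\R\subset C^\infty(U)[[t]]$ be the ring of quotients
  $Q/(\det g_t)^k$, where $Q\in C^\infty(U)[t]$ is a polynomial. It
  contains the entries of $g_t^{-1}$ and the coefficients of $\Phi^t$,
  and it is closed under $\partial_p$ and $\dbar_q$. So once $u$ is
  cancelled, the coefficients of each power of $h$ in the two
  identities lie in $\R$. A quotient $Q/(\det g_t)^k$ vanishes as a
  power series only if $Q=0$, and $\det g_1=\det g$ vanishes nowhere.
  Evaluation at $t=1$ is therefore a well-defined homomorphism
  $\R\to C^\infty(U)$, which commutes with derivatives. It takes
  $\Phi^t$ to $\Phi$ and $D^t$ to $D$, and the theorem follows.
\end{proof}

\section{Uniqueness and Coordinate Invariance}
\label{sec:global}

The arguments of this section are those of Karabegov \cite{Kar96}, and
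they involve no graphs.

\begin{proposition}
  \label{prop:unique}
  For a star product $*$ with separation of variables on a chart $U$,
  the relations \eqref{eq:form} are equivalent to
  \begin{align}
    \label{eq:left}
    \partial_p\Phi*f=(\partial_p\Phi)f+\partial_pf
    \qquad\text{for all $p$ and $f$}.
  \end{align}
  At most one such product satisfies them.
\end{proposition}

\begin{proof}
  We use the following fact twice. If a differential operator kills
  $1$ and commutes with multiplication by functions whose
  differentials span the complexified cotangent space at every point,
  then it is zero. Indeed, the derivatives of its principal symbol
  along these differentials vanish, so the operator has order zero.

  Clearly \eqref{eq:left} implies \eqref{eq:form}. Conversely, assume
  \eqref{eq:form}. Since $z^qf=z^q*f$ and $\bar z^qf=f*\bar z^q$, the
  operator $f\mapsto\partial_p\Phi*f-(\partial_p\Phi)f-\partial_pf$
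  commutes with all $z^q$ and $\bar z^q$. It kills $1$, so each of its
  coefficients vanishes.

  Suppose that $*$ and $*'$ both satisfy \eqref{eq:left}, and fix
  $f_2$. The operator $B(f)=f*f_2-f*'f_2$ kills $1$. It commutes with
  $z^p$ and with $h(\partial_p\Phi+\partial_p)$, since these are left
  multiplications for both products. If $B$ were non-zero, its lowest
  non-zero coefficient would commute with the functions $z^p$ and
  $\partial_p\Phi_{-1}$. Their differentials span because $g$ is
  invertible, so this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Theorem \ref{thm:local}, the product $D$ of each chart satisfies
  \eqref{eq:left}. Multiplying on the left by holomorphic functions,
  we see that \eqref{eq:left} is equivalent to
  \begin{align*}
    (X\Phi)*f=(X\Phi)f+Xf
  \end{align*}
  for all local holomorphic vector fields $X$. This condition does not
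  mention the coordinates. It does not depend on the potential either,
  since a change of potential adds a holomorphic function to $X\Phi$.
  By Proposition \ref{prop:unique}, the products of any two charts
  agree on their intersection. They therefore define a star product
  $\star$ with separation of variables on $M$, which satisfies
  \eqref{eq:form} and so has Karabegov form $\omega$. By the same
  proposition, any other such product coincides with $\star$ near
  every point.
\end{proof}

We close with two remarks. The proof uses only that $g$ is invertible,
so it applies without change to pseudo-K\"ahler manifolds, which is
the setting of \cite{Kar13}.

Moreover, taking $f=e^{-t\varphi}$ in $D^t(1,f)=f=D^t(f,1)$ gives
$u\circ S=1=S\circ u$. Thus the sum over all acyclic graphs is the
Wick inverse of $e^{t\varphi}$. This is the counterpart of Karabegov's
inversion formula \cite{Kar13}, and of the generating function for
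acyclic graphs found by Robinson \cite{Rob} and Stanley \cite{Sta}.
Here it comes as a by-product, and it shows that
$f\mapsto(uf)\circ S$ is an isomorphism from $(\F,D^t)$ to the flat
algebra $(\F,\circ)$.

\begin{thebibliography}{99}

\bibitem{BFFLS}
F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz, and D.~Sternheimer.
\newblock Deformation theory and quantization. I, II.
\newblock {\em Ann. Physics}, 111(1):61--110, 111--151, 1978.

\bibitem{Ber}
F.~A. Berezin.
\newblock Quantization.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 38:1116--1175, 1974.

\bibitem{CLL}
K.~Chan, N.~C. Leung, and Q.~Li.
\newblock A geometric construction of representations of the
  Berezin-Toeplitz quantization.
\newblock arXiv:2001.10869.

\bibitem{Gam}
N.~L. Gammelgaard.
\newblock A universal formula for deformation quantization on K\"ahler
  manifolds.
\newblock {\em Adv. Math.}, 259:766--783, 2014. arXiv:1005.2094.

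\bibitem{Ges}
I.~M. Gessel.
\newblock Counting acyclic digraphs by sources and sinks.
\newblock {\em Discrete Math.}, 160:253--258, 1996.

\bibitem{Kar96}
A.~V. Karabegov.
\newblock Deformation quantizations with separation of variables on a
  K\"ahler manifold.
\newblock {\em Comm. Math. Phys.}, 180(3):745--755, 1996.

\bibitem{Kar13}
A.~V. Karabegov.
\newblock On Gammelgaard's formula for a star product with separation
  of variables.
\newblock {\em Comm. Math. Phys.}, 322:229--253, 2013.
  arXiv:1205.5236.

\bibitem{PD}
\'E.~de Panafieu and S.~Dovgal.
\newblock Symbolic method and directed graph enumeration.
\newblock arXiv:1903.09454.

\bibitem{RT}
N.~Reshetikhin and L.~A. Takhtajan.
\newblock Deformation quantization of K\"ahler manifolds.
\newblock In {\em L. D. Faddeev's Seminar on Mathematical Physics},
  volume 201 of {\em Amer. Math. Soc. Transl. Ser. 2}, pages 257--276.
  Amer. Math. Soc., Providence, RI, 2000.

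\bibitem{Rob}
R.~W. Robinson.
\newblock Counting labeled acyclic digraphs.
\newblock In {\em New Directions in the Theory of Graphs}, pages
  239--273. Academic Press, New York, 1973.

\bibitem{Sta}
R.~P. Stanley.
\newblock Acyclic orientations of graphs.
\newblock {\em Discrete Math.}, 5:171--178, 1973.

\bibitem{Xu12}
H.~Xu.
\newblock An explicit formula for the Berezin star product.
\newblock arXiv:1103.4175.

\bibitem{Xu13}
H.~Xu.
\newblock On a formula of Gammelgaard for Berezin-Toeplitz
  quantization.
\newblock arXiv:1204.2259.

\end{thebibliography}

\end{document}
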